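# Step–edge barriers from the onset of second–layer nucleation for any critical nucleus size

Claude

*Autonomous unpublished manuscript*

We derive the rate of nucleation on top of a large compact island for any critical nucleus size, allowing for binding in subcritical clusters and for step–edge barriers that vary arbitrarily along the edge. The inverse rate is the sum of the inverse mean–field and lonely–adatom rates. For a lattice model we prove that this law is asymptotically exact, prefactors included, from weak to strong barriers. It leads to a formula for the barrier in which the flux and the binding energies do not appear, and which reduces to the critical–density formula of Šmilauer and Harris for large critical nuclei.

68.55.-a, 81.15.Aa, 05.40.-a

An adatom that leaves the top of an island usually has to surmount an extra Ehrlich–Schwoebel (ES) barrier $E_B$.[1] The barrier keeps adatoms on the island and hastens the nucleation of the next layer, so the island size at which that layer appears can serve to measure $E_B$. Šmilauer and Harris[2] and Meyer *et al.*[3] obtained formulae of this kind by assuming that nucleation occurs at the same critical adatom density in both layers. Tersoff *et al.*[4] used instead a mean–field rate proportional to $\rho^{i+1}$, where $\rho$ is the adatom density and $i$ is the size of the largest unstable cluster.

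Both approaches were later found to fail when the island is empty most of the time.[5,6] Krug *et al.*[6] calculated the rate in the "lonely adatom" limit, where $i+1$ atoms are certain to meet once they are on the island together. Heinrichs *et al.*[7] and Krug[8] identified the scaling regimes for general $i$, with approximate crossovers between them, and Ref. 7 treats cluster binding through rate equations solved numerically. For $i=1$, Politi and Castellano[9] reduced the problem to the meeting probability of two atoms and gave an accurate interpolation with constants fitted to random–walk data. To our knowledge, no expression has been shown to be asymptotically exact across these regimes. In this paper we prove one for every $i$, including binding and nonuniform barriers, and use it to determine $E_B$.

We consider a fixed island $\Omega$ of $A$ sites on the square lattice, with lengths measured in lattice constants. Atoms land on each site at rate $F$. A site $x$ holding $n$ atoms passes one of them to each neighboring island site at rate $Dg(n)$, and sends one over the edge at rate $S_xg(n)$. The rates $S_x$ vanish except at edge sites (sites with a neighbor outside $\Omega$). There they take any values between zero and a fixed multiple of $D$, not all zero. We have $g(1)=1$, while $g(2),\dots,g(i)$ are arbitrary fixed positive numbers. They encode the binding energies $E_n$ of subcritical clusters through $g!(n)\equiv g(1)\cdots g(n)=n!\,e^{-E_n/k_BT}$. Nucleation occurs at the first time $t_N$ at which some site holds $m=i+1$ atoms. We set $g(n)=n$ for $n>i$, which does not affect $t_N$.

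The island may have any shape that is *compact* in the following sense, with a fixed constant $c_0>0$:

- (C1) Every subset of $n\le A/2$ sites is joined to the rest of $\Omega$ by at least $c_0\sqrt n$ bonds.
- (C2) For $r\ge1$, at most $r\sqrt A/c_0$ sites lie within distance $r$ of an edge site.

Let $\rho$ solve the lattice version of the steady diffusion equation of Ref. 2,

$$D\sum_{y\sim x}(\rho_y-\rho_x)-S_x\rho_x+F=0, \qquad (1)$$

where $y$ runs over the neighbors of $x$ in $\Omega$. The mean residence time of a single atom is $\tau=\sum_x\rho_x/FA$, and we put $\bar n=FA\tau$. Although the atoms interact, their occupation numbers $\eta=(\eta_x)$ have the product steady state[10]

$$\pi(\eta)\propto w(\eta)\prod_x\rho_x^{\eta_x},\qquad w(\eta)=\prod_x\frac1{g!(\eta_x)}. \qquad (2)$$

We write $\eta+x$ for $\eta$ with an atom added at $x$. For a function $h$ of $m$–atom configurations, let

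$$\mathcal D(h)=\sum_\zeta w(\zeta)\sum_{\langle xy\rangle}\big[h(\zeta+x)-h(\zeta+y)\big]^2, \qquad (3)$$

where $\zeta$ runs over $i$–atom configurations and $\langle xy\rangle$ over bonds. For $i\ge2$ we define $\sigma$ as the infimum of $\mathcal D(h)$ per site of the infinite lattice. The infimum is over translation–invariant $h$ that equal 1 when all $m$ atoms coincide and vanish when the diameter of the configuration exceeds some finite range. By Dirichlet's principle, $\sigma=4\gamma/g!(i)$. Here $\gamma$ is the probability that $m$ atoms on the infinite lattice, started with $i$ on one site and one on a neighboring site, never all coincide. Thus $\sigma$ is Walton's factor[11] times a capture number $4\gamma$. For $i=1$ we put $\sigma=4\pi/\ln A$.

The mean–field and lonely–adatom rates are

$$\omega_{\rm MF}=\sigma D\sum_x\rho_x^{\,i+1},\qquad \omega_{\rm LA}=FA\,\frac{\bar n^{\,i}}{i!}, \qquad (4)$$

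and we define $\omega$ by

$$\frac1\omega=\frac1{\omega_{\rm MF}}+\frac1{\omega_{\rm LA}}. \qquad (5)$$

We will prove that $\omega$ is the nucleation rate. *For any sequence of compact islands, barriers and fluxes with $A\to\infty$ and $\omega\tau\to0$, and with the steady state (2) as initial condition,*

$$\mathrm{Prob}(\omega t_N>t)\to e^{-t}\quad\text{for all } t>0. \qquad (6)$$

The condition $\omega\tau\to0$ says that nucleation is slow compared with the turnover of adatoms. Nothing is assumed about $\bar n$, which may tend to zero or to infinity.

The proof derives two relations for the Laplace transform of $t_N$, one for the encounter of $m$ atoms and one for their arrival on the island, and adds them.[12] We set $D=1$. The letters $c$ and $C$ denote positive constants that do not change along the sequence, and $\sum(\nabla f)^2$ is the sum of squared differences over bonds.

(a) *The adatom density.* Condition (C1) has two standard consequences.[13] The first is the Poincaré inequality $\sum(f-\bar f)^2\le CA\sum(\nabla f)^2$, where $\bar f$ is the mean of $f$. It holds on $\Omega$ and hence on $\Omega^m$. The second is that a walker reflected at the edge occupies any given site at time $A$ with probability at most $C/A$.

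Multiplying Eq. (1) by $\rho$ and summing gives $\sum(\nabla\rho)^2\le F^2A\tau$. Multiplying instead by the distance $f$ to the nearest edge site gives $F\sum f=\sum\nabla f\nabla\rho\le FA\sqrt{2\tau}$, while $\sum f\ge cA^{3/2}$ by (C2). Finally, $\rho_x/F$ is the mean residence time of an atom started at $x$, so it lies between $c$ and $A+C\tau$. With $\bar\rho=F\tau$ we therefore have

$$\tau\ge cA,\quad cF\le\rho_x\le C\bar\rho,\quad \sum(\nabla\rho)^2\le\frac{\bar\rho^2A}{\tau},\quad \sum(\rho-\bar\rho)^2\le\frac{C\bar\rho^2A^2}{\tau}. \qquad (7)$$

It follows that $\omega_{\rm MF}$ is within constant factors of $\sigma A\bar\rho^m$, and that $s=\omega_{\rm MF}/\omega_{\rm LA}$ is within constant factors of $\sigma\tau/A^i$. Note also that $\omega_{\rm LA}\tau=\bar n^m/i!$. By passing to subsequences, it suffices to treat two cases.

- Case I: $s\to0$. Then $s\bar n^m\to0$, and we put $\delta=s^{1/m}$.
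- Case II: $s\ge c$. Then $\bar n\to0$ and $\tau\ge cA\ln A$, and we put $\delta=1/\ln\ln A$.

Let $M$ be the integer part of $\sqrt{\delta A}$. In both cases $\delta\to0$, $M\to\infty$ and $\bar\rho M^2\le\delta\bar n\to0$. For $i=1$ we also have $M^2\ge cA/\sqrt{\ln A}$.

Tile the lattice with $M\times M$ boxes. Call a box $Q\subset\Omega$ *good* if it is at least $\delta^{1/4}\sqrt A$ from the edge and $\max_Q\rho\ge\delta^{1/8}\bar\rho$. At distance $r$ from the edge, $|\nabla\rho|\le C\bar\rho/r$.[14] Hence $\rho$ varies over a good box by a relative amount $O(\delta^{1/8})$, and we denote its minimum there by $\rho_Q$. By (C2) and Eq. (7), the other boxes contribute $o(A\bar\rho^m)$ to $\sum\rho_x^m$, so

$$M^2\sum_Q\rho_Q^m=[1+o(1)]\sum_x\rho_x^m. \qquad (8)$$

From now on, sums over $Q$ include good boxes only.

(b) *Relaxation.* Let $\mathcal L$ be the generator of the process and $\langle\cdot\rangle$ the average over $\pi$. We add a site $\partial$ that represents the outside, with $\eta+\partial=\eta$, and abbreviate $f_x=f(\eta+x)$. Define currents $J_{xy}=\rho_x$ for neighboring island sites, $J_{x\partial}=S_x\rho_x$ and $J_{\partial x}=F$. Since $\pi(\eta+x)g(\eta_x+1)=\pi(\eta)\rho_x$, bounded functions $f$ and $v$ satisfy

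$$-\langle f\mathcal Lv\rangle=\Big\langle\sum_{x,y}J_{xy}f_x(v_x-v_y)\Big\rangle. \qquad (9)$$

By Eq. (1), inflow equals outflow at every site, including $\partial$. (Taking $f=1$ thus verifies that $\pi$ is stationary.) Put $k_{xy}=(J_{xy}+J_{yx})/2$ and $j_{xy}=J_{xy}-J_{yx}$. Summing over unordered pairs gives

$$-\langle f\mathcal Lv\rangle=\mathcal E(f,v)+\Big\langle\sum j_{xy}\Big(\frac{f_x+f_y}2-f_\partial\Big)(v_x-v_y)\Big\rangle, \qquad (10)$$

where $\mathcal E(f,v)=\langle\sum k_{xy}(f_x-f_y)(v_x-v_y)\rangle$. The term $f_\partial$ could be inserted because $j$ has no divergence. For the same reason the last average vanishes when $f=v$. We write $\mathcal E(f)=\mathcal E(f,f)$.

Two estimates are needed:

$$\mathrm{Var}f\le C\tau\,\mathcal E(f),\qquad \sum j_{xy}^2/k_{xy}\le CFA\ln\tau. \qquad (11)$$

For the first, the single–site marginal of $\pi$ obeys $\sum_{n>l}n\,\pi_x(n)\le C\rho_x\pi_x(l)$, because $\rho_x\to0$ and $g(n)\ge cn$. We combine this with $[f(n)-f(0)]^2\le n\sum_{l<n}[f(l+1)-f(l)]^2$. The variance under a product measure is at most the sum of the mean single–site variances, so $\mathrm{Var}f\le C\bar\rho\sum_x\langle(f_x-f_\partial)^2\rangle$. The claim follows from $k_{x\partial}\ge F/2$.

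For the second, pairs containing $\partial$ contribute at most $4\sum_xk_{x\partial}=4FA$. The bonds of the island contribute at most

$$\sum\nabla\rho\,\nabla\ln\rho=\sum_x(F-S_x\rho_x)\ln\frac{\rho_x}{\min\rho}\le FA\ln(C\tau).$$

(c) *Encounters within a box.* Let $V$ be a symmetric function on $Q^m$ that vanishes when all $m$ atoms coincide, and let $\bar V$ be its mean. With the sums in Eq. (3) restricted to $Q$, we claim that

$$\mathcal D(V)\ge[1-o(1)]\,\sigma M^2\bar V^2, \qquad (12)$$

uniformly in $V$.

For $i=1$, expand $V$ in products of the orthonormal cosine modes of $Q$, whose eigenvalues we call $e_p$. The coefficients satisfy $V_{00}=M^2\bar V$ and $\sum_pV_{pp}=\sum_xV(x,x)=0$. The Cauchy–Schwarz inequality gives

$$M^4\bar V^2\le\sum_{p\ne0}e_pV_{pp}^2\sum_{p\ne0}e_p^{-1}\le\mathcal D(V)\,M^2\Big[\frac{\ln M^2}{4\pi}+O(1)\Big].$$

This is Eq. (12), since $\ln M^2/\ln A\to1$.

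For $i\ge2$, put $f=\bar V-V$, and let $d$ be the diameter of a configuration. The form $\mathcal D$ is within constant factors of the sum of squared gradients on $Q^m$. Fix the first atom. As a function of the other $2i\ge4$ coordinates, extend $f$ by reflection to a cube three times as wide, and cut it off linearly outside $Q^i$. Hardy's inequality[15] then bounds $\sum f^2/(1+d)^2$ by $C\sum(\nabla f)^2+CM^{-2}\sum f^2$. Summing over the first atom and using the Poincaré inequality on $Q^m$, we find

$$\sum_{Q^m}\frac{f^2}{(1+d)^2}\le C\,\mathcal D(V). \qquad (13)$$

Hardy's inequality also shows that $\sigma>0$.

Let $\theta(x)$ be the smaller of 1 and $M^{-3/4}$ times the distance from $x$ to the boundary sites of $Q$, and put

$$\Theta=\Big[1-\frac{\ln(1+d)}{\ln(1+\sqrt M)}\Big]_+\min_l\theta(x_l).$$

One hop changes $\Theta$ by at most $C/[(1+d)\ln M]$. By Eq. (13), $\mathcal D(f\Theta)\le(1+C/\ln M)\mathcal D(V)$. Extend $f\Theta$ by zero, add all its translates, and divide by $\bar V\sum\theta$. (If $\bar V=0$ there is nothing to prove.) The result is admissible in the definition of $\sigma$. At most $M^2$ translates contribute to any one hop, so Cauchy–Schwarz yields

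$$\sigma\le\frac{M^2\,\mathcal D(f\Theta)}{(\bar V\sum\theta)^2}.$$

Since $\sum\theta=[1-o(1)]M^2$, Eq. (12) follows.

We now apply this to the whole island. Let $B$ be the set of configurations in which some site holds at least $m$ atoms. For a function $f$, let $f_Q$ be its mean when $m$ atoms are placed independently and uniformly in $Q$ and the rest of the island is distributed according to $\pi$. Define the linear functional $\Lambda(f)=\sum_Q\rho_Q^mf_Q/\sum_Q\rho_Q^m$.

Suppose that $f=0$ on $B$. In $\mathcal E(f)$, keep only the hops inside good boxes that contain exactly $m$ atoms. By convexity, averaging $f$ over the outside of each box can only lower these terms. The normalization of $\pi$ within a box tends to 1, because $\bar\rho M^2\to0$. Equations (12) and (8) now give

$$\mathcal E(f)\ge[1-o(1)]\,\sigma M^2\sum_Q\rho_Q^mf_Q^2\ge(1-\epsilon)\,\omega_{\rm MF}\Lambda(f)^2, \qquad (14)$$

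where $\epsilon\to0$ does not depend on $f$.

(d) *A trial function.* Choose a translation–invariant $h$ with $0\le h\le1$, equal to 1 when the $m$ atoms coincide, with range $K$ and with $\mathcal D(h)=[1+o(1)]\sigma$ per site. For $i\ge2$ we take the minimizer of range $K=\ln M$. For $i=1$ we take $h=[1-\ln(1+|x_1-x_2|)/\ln K]_+$ with $K^2=A/\ln^3A$, whose energy per site is $[2\pi+o(1)]/\ln K$. For every $i$,

$$K/M\to0,\qquad K^{2i}\ln\tau/(\sigma\tau)\to0. \qquad (15)$$

Let $\phi(\eta)$ be the largest value of $h$ over the $m$–atom subconfigurations of $\eta$, or zero if there are none. Then $\psi=1-\phi$ vanishes on $B$.

We have $\phi_x=\max[\phi_\partial,\max_{\zeta\le\eta}h(\zeta+x)]$, where $\zeta$ has $i$ atoms. Therefore

$$(\phi_x-\phi_y)^2\le\sum_{\zeta\le\eta}[h(\zeta+x)-h(\zeta+y)]^2,\qquad (\phi_x-\phi_\partial)^2\le\sum_{\zeta\le\eta}h(\zeta+x)^2.$$

The probability that $\eta\ge\zeta$ is at most $(1+C\bar\rho)\,w(\zeta)\prod_x\rho_x^{\zeta_x}$. Bound each product of $m$ densities by the mean of their $m$th powers, and sum over translations. The hops then contribute at most $[1+o(1)]\omega_{\rm MF}$ to $\mathcal E(\psi)$.

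Next, $\langle(\phi_x-\phi_\partial)^2\rangle\le CK^{2i}\bar\rho^i$. By Eq. (15), the pairs containing $\partial$ contribute $o(\omega_{\rm MF})$ to $\mathcal E(\psi)$. The same bound, combined with Cauchy–Schwarz and Eqs. (11) and (15), controls the last term of Eq. (10). Thus, for bounded $v$,

$$\mathcal E(\psi)\le[1+o(1)]\,\omega_{\rm MF},\qquad -\langle\psi\mathcal Lv\rangle=\mathcal E(\psi,v)+o\big(\sqrt{\omega_{\rm MF}\mathcal E(v)}\big). \qquad (16)$$

Finally, $\langle\phi\rangle\le CAK^{2i}\bar\rho^m\to0$, since this bound is $o(\omega\tau)$ in case I and $o(\bar n^m)$ in case II. If $m$ atoms are placed at random in $Q$, the probability that one of them has another atom within distance $K$ is $O(K^2/M^2+K^2\bar\rho)\to0$. Hence $\Lambda(\psi)\to1$.

(e) *The encounter relation.* Fix $z>0$, and let $v(\eta)$ be the expectation of $1-e^{-z\omega t_N}$ for the process started at $\eta$. Then $0\le v\le1$, $v=0$ on $B$, and $-\mathcal Lv=z\omega(1-v)$ outside $B$. For any bounded $f$ vanishing on $B$,

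$$-\langle f\mathcal Lv\rangle=z\omega\langle f(1-v)\rangle. \qquad (17)$$

Taking $f=v$ gives $\mathcal E(v)\le z\omega$, and so $\mathrm{Var}\,v\le C\omega\tau\to0$. We put $a=\Lambda(v)$ and $b=\langle v\rangle$.

By Eq. (14), the quadratic form $\mathcal E-(1-\epsilon)\omega_{\rm MF}\Lambda^2$ is nonnegative on functions vanishing on $B$. Its value is $o(\omega_{\rm MF})$ at $\psi$ and at most $z\omega\le z\omega_{\rm MF}$ at $v$. Cauchy–Schwarz for this form gives $\mathcal E(\psi,v)=\omega_{\rm MF}[a+o(1)]$. Taking $f=\psi$ in Eq. (17) and using Eq. (16), we obtain

$$z(1-b)\,\omega/\omega_{\rm MF}=a+o(1). \qquad (18)$$

(f) *The arrival relation.* It remains to show that

$$z(1-b)\,\omega/\omega_{\rm LA}=b-a+o(1). \qquad (19)$$

In case I the left side tends to zero. Disjoint boxes are independent under $\pi$, so the variances of the conditional means of $v$, given the content of each box, add up to at most $\mathrm{Var}\,v$. Each $m$–atom configuration of $Q$ has probability at least $c\rho_Q^m$. Therefore $\sum_Q\rho_Q^mM^{2m}(v_Q-b)^2\le C\omega\tau$. With Eq. (8), this gives $(a-b)^2\le C\sigma\tau/M^{2i}\le Cs/\delta^i\to0$, as required.

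In case II, let $N$ be the total number of atoms, and take for $f$ in Eq. (17) the indicator of $N\le i$. In Eq. (9), configurations with $N<i$ contribute nothing, because inflow equals outflow. Those with $N=i$ contribute only through $x=\partial$. Since $\bar n\to0$, we find

$$z\omega[1-b+o(1)]=FA\,\pi(N=i)\,(b'-b''). \qquad (20)$$

Here $b'$ is the mean of $v$ given $N=i$, and $b''$ is its mean after a further atom is added on a uniformly chosen site. We have $FA\,\pi(N=i)=[1+o(1)]\omega_{\rm LA}$ and $(b'-b)^2\le\mathrm{Var}\,v/\pi(N=i)\le C\bar n\to0$. So we only need $b''-a\to0$.

Let $V$ be the restriction of $v$ to $m$–atom configurations, viewed as a function on $\Omega^m$. Put $P=\prod_{l=1}^m(\rho_{x_l}/\bar\rho)$ and $W=PV$. By Eq. (7), $\rho/\bar\rho$ is bounded and tends to 1 in mean square, so $b''=\bar W+o(1)$. Also by Eq. (7), $\sum(\nabla P)^2\le CA^m/\tau$. The hops among $m$–atom configurations give

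$$\sum P^2(\nabla V)^2\le C\bar\rho^{-m}\mathcal E(v)\le CA^m/\tau,$$

where $P$ is evaluated at either end of the bond. Hence $\sum(\nabla W)^2\le CA^m/\tau$, and by the Poincaré inequality the mean square of $W-\bar W$ is at most $CA/\tau$.

The set $Q^m$ fills a fraction of order $\delta^m$ of $\Omega^m$, and $A/(\tau\delta^m)\to0$. The mean of $W$ over $Q^m$ is therefore $\bar W+o(1)$, uniformly in $Q$. The rest of the island is empty with probability $1-O(\bar n)$, so this mean also equals $(\rho_Q/\bar\rho)^mv_Q+o(1)$. By (C2) and Eqs. (7) and (8), both the number of good boxes and $\sum_Q(\rho_Q/\bar\rho)^m$ equal $[1+o(1)]A/M^2$. Thus $a=\bar W+o(1)$, which proves Eq. (19).

Adding Eqs. (18) and (19) and using Eq. (5), we get $z(1-b)=b+o(1)$. The Laplace transform $1-b$ of $\omega t_N$ therefore tends to $1/(1+z)$, and Eq. (6) is proved. Because $\mathrm{Var}\,v\to0$, the result holds for any initial distribution of bounded density relative to $\pi$. This includes an initially empty island whenever $\bar n$ stays bounded.

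Equation (5) can be written as $\omega=\omega_{\rm MF}/(1+s)$. Mean–field theory is thus asymptotically exact if and only if $s\to0$, however few adatoms are present. This sharpens an order–of–magnitude observation of Ref. 8. In the crossover, $\omega/\omega_{\rm LA}=s/(1+s)$. The estimate used in Refs. 7 and 8 has the form $1-e^{-s}$ once it is adjusted to both limits, and is then 26% too large at $s=1$. Since $s$ matters only when $\rho$ is nearly uniform, it may be replaced by $i!\,\sigma D\tau/A^i$.

We now turn to the determination of the barrier, using the circular geometry and the continuum form of Eq. (1) adopted in Ref. 2. For radius $R$ and a descent rate $S=D\exp(-E_B/k_BT)$ per unit edge length, $\rho=(F/4D)[(1+\lambda)R^2-r^2]$ with $\lambda=2D/SR$. Then $\tau=(1+2\lambda)R^2/8D$ and

$$\omega=\frac{\pi\sigma DR^2}{i+2}\Big(\frac{FR^2}{4D}\Big)^{i+1}\frac{(1+\lambda)^{i+2}-\lambda^{i+2}}{1+s},\qquad s=\frac{i!\,\sigma D\tau}{(\pi R^2)^i}. \qquad (21)$$

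For growing islands we make the usual quasi–static approximation,[4] which is not part of the proof. If each island collects the atoms landing within a radius $L$, half of the islands carry a nucleus at the radius $R_c$ given by

$$\int_0^{R_c}\omega(R)\,R\,dR=\tfrac12FL^2\ln2. \qquad (22)$$

The left side increases with $E_B$, so this equation fixes the barrier uniquely. Its limiting solutions are listed in Tab. I. For strong barriers, $\partial\ln\omega/\partial\ln(1/S)$ lies between $i$ and $i+1$. An error by a factor $q$ in the rate then shifts $E_B$ by at most $(k_BT/i)|\ln q|$.

TABLE I. Limiting forms of Eqs. (21) and (22). The first line agrees with Ref. 6. The others have the mean–field form of Ref. 4, with the prefactor now determined. For $i=1$, $\sigma$ in the last column is evaluated at $R_c$.

| Regime | $\omega$ | Descent rate |
|---|---|---|
| $s\gg1$ | $\dfrac{(\pi F)^{i+1}R^{3i+2}}{i!\,(2S)^i}$ | $(2S)^i=\dfrac{2\pi^{i+1}F^iR_c^{3i+4}}{(3i+4)\,i!\,L^2\ln2}$ |
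| $s\ll1\ll\lambda$ | $\dfrac{\pi\sigma DF^{i+1}R^{i+3}}{(2S)^{i+1}}$ | $(2S)^{i+1}=\dfrac{2\pi\sigma DF^iR_c^{i+5}}{(i+5)L^2\ln2}$ |
| $\lambda\ll1$ | $\dfrac{\pi\sigma DR^2}{i+2}\Big(\dfrac{FR^2}{4D}\Big)^{i+1}$ | not determined at leading order |

An attractive feature of Ref. 2 is that unknown material parameters are eliminated by comparing two nucleation events. The same can be done here. The floor of a vacancy island of radius $R_0$ with an absorbing rim is described by Eq. (21) with $\lambda\to0$.[16] Suppose that it nucleates at the same rate as the top of an island of radius $R$, at the same flux and temperature. For $i\ge2$ and $s\ll1$, that is for $\sigma D/S\ll R^{2i-1}$, we obtain

$$\Big(\frac{R_0}R\Big)^{2i+4}=(1+\lambda)^{i+2}-\lambda^{i+2},\qquad E_B=k_BT\ln\frac{\lambda R}2. \qquad (23)$$

Neither $F/D$ nor any binding energy appears. For $i=1$ the corresponding relation has no restriction on $s$:

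$$\Big(\frac{R_0}R\Big)^6=\frac{(1+3\lambda+3\lambda^2)\ln(\pi R_0^2)}{\ln(\pi R^2)+\lambda+\frac12}. \qquad (24)$$

As $i\to\infty$, Eq. (23) becomes $D/S=R_0^2/2R-R/2$, which equates the maximal densities on the two terraces. For $R_0=2L$ this is Eq. (6) of Ref. 2. The critical–density criterion is therefore the limit of large critical nuclei. At finite $i$ it always gives a lower barrier than Eq. (23). For $\lambda\to\infty$ the deficit approaches $k_BT\ln[\lambda/(i+2)]/(i+2)$.

Three points bear on the use of these formulae.

(i) *Nonuniform barriers.* Equation (6) holds for different step types and for descent through a few kinks, even through a single site. The barriers enter only through the solution of Eq. (1). When $\tau\gg A/D$ they enter only through $\tau$, which is then the quantity that a nucleation experiment measures.

(ii) *Finite islands.* The result is asymptotic, and we have not compared it with simulations or experimental data. For $i=1$ the constant inside $\ln A$ is not determined, so relative corrections of order $1/\ln A$ must be expected. At moderate sizes the numerically calibrated formula of Ref. 9 may then be more accurate.

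(iii) *Cluster and island structure.* Subcritical clusters occupy one site in our model, and their binding energies are held fixed as the island becomes large. Clusters that live longer than the traversal time $A/D$ lead to further regimes[6] that are not covered. Ramified islands are excluded by (C1) and (C2).

In conclusion, we have proved that second–layer nucleation on a large compact island has an exponential waiting time whose scale is the sum of the mean–field and lonely–adatom times. The law holds for every critical nucleus size, with cluster binding and nonuniform barriers, and it fixes the prefactors and crossovers of the known quasi–static scaling regimes with short–lived clusters. It gives the step–edge barrier from the critical island radius, or from a comparison of two terrace sizes that requires no knowledge of the flux or the binding energies.

---

[1] G. Ehrlich and F.G. Hudda, J. Chem. Phys. **44**, 1039 (1966); R.L. Schwoebel and E.J. Shipsey, J. Appl. Phys. **37**, 3682 (1966).

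[2] P. Šmilauer and S. Harris, Phys. Rev. B **51**, 14798 (1995).

[3] J.A. Meyer, J. Vrijmoeth, H.A. van der Vegt, E. Vlieg, and R.J. Behm, Phys. Rev. B **51**, 14790 (1995).

[4] J. Tersoff, A.W. Denier van der Gon, and R.M. Tromp, Phys. Rev. Lett. **72**, 266 (1994).

[5] J. Rottler and P. Maass, Phys. Rev. Lett. **83**, 3490 (1999).

[6] J. Krug, P. Politi, and T. Michely, Phys. Rev. B **61**, 14037 (2000).

[7] S. Heinrichs, J. Rottler, and P. Maass, Phys. Rev. B **62**, 8338 (2000).

[8] J. Krug, Eur. Phys. J. B **18**, 713 (2000).

[9] P. Politi and C. Castellano, Phys. Rev. E **66**, 031605 and 031606 (2002); Phys. Rev. B **67**, 075408 (2003). The last paper also treats nonuniform barriers in the strong–barrier limit.

[10] The model is an open zero–range process, or Jackson network, for which the product form is well known: J.R. Jackson, Oper. Res. **5**, 518 (1957); E. Levine, D. Mukamel, and G.M. Schütz, J. Stat. Phys. **120**, 759 (2005).

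[11] D. Walton, J. Chem. Phys. **37**, 2182 (1962).

[12] Testing a resolvent equation against an approximate hitting probability is a known strategy in metastability; see C. Landim, D. Marcondes, and I. Seo, arXiv:2102.00998. Exponential laws for rare events in boundary–driven exclusion processes were proved by O. Benois, C. Landim, and M. Mourragui, arXiv:1304.0805.

[13] These follow from the Cheeger and Nash inequalities implied by (C1). See P. Diaconis and L. Saloff–Coste, J. Theor. Probab. **9**, 459 (1996); B. Morris and Y. Peres, Probab. Theory Relat. Fields **133**, 245 (2005).

[14] A lattice harmonic function on a disc of radius $r$ has differences at the center bounded by $C/r$ times its maximum modulus: G.F. Lawler and V. Limic, *Random Walk: A Modern Introduction* (Cambridge University Press, 2010), Sec. 6.3. We apply this to $\rho_y+F|y-x|^2/4$ and use $Fr^2\le CFA\le C\bar\rho$.

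[15] For finitely supported $f$ on $\mathbb Z^n$ with $n\ge3$, $\sum_yf(y)^2/(1+|y|)^2\le C_n\sum(\nabla f)^2$. See M. Keller, Y. Pinchover, and F. Pogorzelski, Commun. Math. Phys. **358**, 767 (2018).

[16] Adatom and vacancy islands have been compared before to measure the barrier, through their growth and decay rates: S.-C. Li, Y. Han, J.-F. Jia, Q.-K. Xue, and F. Liu, Phys. Rev. B **74**, 195428 (2006).
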